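\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

\title[Semistable reduction]{Semistable reduction in characteristic 0 by reduction to relative dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Abramovich and Karu \cite{ak} reduced the semistable reduction of a morphism $F:X\to B$ to a question about polyhedral complexes, and Karu \cite{ka} answered that question in relative dimension at most three. We give a short proof of Karu's theorem which works in every relative dimension. It uses only elementary facts about subdivisions. In particular, it does not assume the case of a one-dimensional base.

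Varieties are taken over an algebraically closed field of characteristic zero.

\begin{dfn}
Let $F:X\to B$ be a flat morphism between nonsingular projective varieties. We call $F$ semistable if at every point of $X$ it has, in suitable formal coordinates, the form
\[ t_i=x_{l_{i-1}+1}\cdots x_{l_i},\qquad 0=l_0<l_1<\dots<l_m\leq\dim X, \]
where $m=\dim B$.
\end{dfn}

\begin{conj}[\cite{ak}]\label{conj-ssr}
For every surjective morphism $F:X\to B$ of projective varieties whose generic fiber is geometrically integral, one can find an alteration $B'\to B$ and a modification $X'$ of the main component of $X\times_BB'$ with $X'\to B'$ semistable.
\end{conj}

The case $\dim B=1$ goes back to \cite{te}, where it rests on the triangulation theorem of Knudsen, Mumford and Waterman. Karu's proof combines that theorem with modified barycentric subdivisions and a case analysis. The general case is due to Adiprasito, Liu and Temkin \cite{alt}, who construct canonical triangulations of Cayley polytopes of products of dilated simplices. Thus the theorem below is known, and only its proof is new. The construction in \cite{alt} also has functoriality properties, which we do not pursue.

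\subsection{Polyhedral complexes}
A complex $\Delta$ consists of finitely many strictly convex rational cones $\sigma$, each with a lattice $N_\sigma$ of full rank in $\Span(\sigma)$. Faces of cones belong to $\Delta$, any two cones meet in a common face, and $N_\rho=N_\sigma\cap\Span(\rho)$ if $\rho$ is a face of $\sigma$. We call the collection $N=\{N_\sigma\}$ the lattice of $\Delta$, and identify it with the set of lattice points in the support $|\Delta|$. The first nonzero lattice points on the edges (one-dimensional cones) are the primitive points. The complex is nonsingular if the primitive points of each $\sigma$ form a basis of $N_\sigma$.

A morphism $f:\Delta_X\to\Delta_B$ is a map of supports which takes each cone linearly into a cone, and takes $N_X$ into $N_B$. As in \cite{ka}, \emph{all morphisms are assumed to satisfy $f^{-1}(0)=\{0\}$.} The relative dimension of $f$ is the largest of the numbers $\dim\sigma-\dim f(\sigma)$.

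\begin{dfn}
A morphism $f:\Delta_X\to\Delta_B$ is weakly semistable if $\Delta_B$ is nonsingular and every $\sigma\in\Delta_X$ satisfies $f(\sigma)\in\Delta_B$ and $f(N_\sigma)=N_{f(\sigma)}$. It is semistable if, moreover, $\Delta_X$ is nonsingular.
\end{dfn}

In \cite{ka} the map is also required to be surjective. We omit this requirement, since our operations never change the map of supports.

When $\Delta_B$ is nonsingular, \emph{$f$ is weakly semistable if and only if it takes primitive points to primitive points.} Indeed, this is the defining condition for edges, and it implies the condition for all cones because any set of primitive points of a nonsingular cone is a lattice basis of a face. In particular, a composition of semistable morphisms is semistable.

A sublattice $M\subset N$ is a second lattice on the same cones, with $M_\sigma\subset N_\sigma$ for all $\sigma$. Its index is the largest of the numbers $[N_\sigma:M_\sigma]$.

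\begin{dfn}
An alteration of $f:\Delta_X\to\Delta_B$ is a morphism $f':\Delta_X'\to\Delta_B'$ obtained in two steps. First take projective subdivisions of $\Delta_X$ and $\Delta_B$ between which $f$ is still a morphism. Then choose a sublattice $N_B'\subset N_B$ on the subdivided base, and put $N_X'=N_X\cap f^{-1}(N_B')$. We call $f$ \emph{reducible} if it has a semistable alteration.
\end{dfn}

\begin{thm}\label{main-thm}
Every morphism of complexes is reducible. Consequently, Conjecture~\ref{conj-ssr} holds.
\end{thm}

The main theorem of \cite{ka} is the case of relative dimension $\leq3$. The second sentence follows from the first exactly as it does there, by \cite[Proposition~8.5]{ak}. That proposition says that Conjecture~\ref{conj-ssr} is true provided every surjective morphism of complexes with $f^{-1}(0)=\{0\}$ has a semistable alteration. The rest of the paper proves the first sentence.

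Relative dimension one is easy (Section~\ref{sec-one}). By identifying edges two at a time, we extend this case to morphisms of nonsingular complexes having at most one bad edge in each cone (Section~\ref{sec-edges}). This is just what is needed to pass from a sublattice of $\Delta_X$ to the whole lattice, one prime at a time (Section~\ref{sec-lattice}).

\subsection{Notation}
We write $\langle v_1,\dots,v_d\rangle$ for the cone spanned by $v_1,\dots,v_d$. Suppose that $\Delta$ is simplicial and that $V$ consists of one nonzero lattice point on each edge. Taking $V$ as a basis identifies $\Delta$ with a set of faces of the positive orthant in $\R^V$. The points of $V$ generate, cone by cone, a sublattice for which $\Delta$ is nonsingular. We call it the lattice generated by $V$.

A subdivision of $\Delta$ is projective if it has a good function. This is a rational piecewise linear function on $|\Delta|$ which is convex on each cone of $\Delta$, and whose domains of linearity in that cone are the pieces of the subdivision. We use three standard facts.

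\begin{enumerate}
\item[(S1)] A projective subdivision of a projective subdivision is projective: use $\psi+\epsilon\psi'$ with $\epsilon>0$ small and rational. Hence an alteration of an alteration of $f$ is an alteration of $f$. In proving that $f$ is reducible, we may therefore replace it by any alteration.

\item[(S2)] If $\Delta_B'$ is a projective subdivision of $\Delta_B$, the cones $\sigma\cap f^{-1}(\tau)$, for $\sigma\in\Delta_X$ and $\tau\in\Delta_B'$, form a projective subdivision of $\Delta_X$: use $\psi\circ f$. We call it the pullback of $\Delta_B'$.

\item[(S3)] The star subdivision at a nonzero lattice point $w$ divides each cone $\sigma\ni w$ into the cones $\rho+\R_+w$, where $\rho$ is a face of $\sigma$ not containing $w$. It is projective: use $x\mapsto-\max\{t: x-tw\in\sigma\}$ on these $\sigma$, and zero elsewhere. Afterwards each cone containing $w$ is a pyramid with apex $w$, and later star subdivisions preserve this property. So if a finite set $A$ of nonzero lattice points meets every edge, then subdividing successively at its points gives a simplicial complex whose edges are the rays through $A$.
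\end{enumerate}

\subsection{Acknowledgment of earlier work}
Lowering an index by subdividing at a lattice point of the fundamental parallelepiped, a Waterman point, is the method of \cite{te}. The plan of following this with a triangulation that is unimodular for the improved lattices underlies \cite{te,hpps,alpt,alt}. Lemma~\ref{lem-weak} is the combinatorial weak semistable reduction of \cite{ak}, and we repeat its proof. Lemma~\ref{lem-star} is close to the chimney construction in \cite{hpps}. Factoring a morphism into steps of relative dimension one recalls de Jong's fibrations by curves \cite{dj}, and Waterman points of prime order are used in \cite{bt}.

What we contribute is the induction in Proposition~\ref{prp-edges}, which replaces the canonical triangulations of Cayley polytopes, and the filtration in Proposition~\ref{prp-lattice}, which ensures that we never handle two Waterman points in the same cone.

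\section{Relative dimension one}\label{sec-one}

\begin{lem}\label{lem-weak}
Every morphism $f:\Delta_X\to\Delta_B$ has a weakly semistable alteration.
\end{lem}

\begin{proof}
By (S3) and (S2) we may assume that $\Delta_B$ is simplicial, and so lies in some $\R^V$. Choose finitely many rational linear forms $\ell$ on $\R^V$ such that each cone $f(\sigma)$ is defined by some of the inequalities $\ell\geq0$. The hyperplanes $\ell=0$ cut out a subdivision of $\Delta_B$ with good function $\sum|\ell|$. Refine it by (S3) to a simplicial complex $\Delta_B'$, and let $\Delta_X'$ be the pullback.

No $\ell$ changes sign on a cone $\tau\in\Delta_B'$. Hence the image $f(\sigma)\cap\tau$ of the cone $\sigma\cap f^{-1}(\tau)$ is a face of $\tau$. In particular, edges of $\Delta_X'$ map onto edges of $\Delta_B'$.

On each edge of $\Delta_B'$ choose a nonzero lattice point $u$ which is an integer multiple of $f(v)$ for every primitive point $v$ of $\Delta_X'$ above that edge. Let $N_B'$ be generated by these points; it makes $\Delta_B'$ nonsingular. If $u=mf(v)$, then $mv$ lies in $N_X'=N_X\cap f^{-1}(N_B')$. It is the new primitive point of its edge, because its image $u$ is primitive. Thus primitive points map to primitive points.
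\end{proof}

\begin{lem}\label{lem-star}
If $f:\Delta_X\to\Delta_B$ is weakly semistable, then $\Delta_X$ has a simplicial projective subdivision $\Delta_X'$ such that $f':\Delta_X'\to\Delta_B$ is weakly semistable. If $f$ has relative dimension $\leq1$, then $f'$ can be taken semistable.
\end{lem}

\begin{proof}
Let $A$ be the set of all lattice points of $\Delta_X$ that map to primitive points of $\Delta_B$. It meets every edge, and it is finite because $f^{-1}(0)=\{0\}$ makes the fibers bounded. Star subdivide at all its points. By (S3) the result $\Delta_X'$ is simplicial and $A$ is its set of primitive points. So $f'$ is weakly semistable.

Now let the relative dimension be $\leq1$, and take $\sigma\in\Delta_X'$. Let $u_1,\dots,u_m$ be the primitive points of $f(\sigma)$, and lift them to primitive points $v_1,\dots,v_m$ of $\sigma$. Then
\[ N_\sigma=\Z v_1\oplus\dots\oplus\Z v_m\oplus K,\qquad K=\ker(f|_{N_\sigma}). \]
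If $K=0$, then $\sigma$ is nonsingular. Otherwise $K\cong\Z$ and $\sigma$ has exactly one more primitive point $v_0$, say with $f(v_0)=u_1$. A lattice point strictly between $v_0$ and $v_1$ would belong to $A$ without lying on an edge of $\Delta_X'$, which is impossible. Therefore $v_0-v_1$ generates $K$, and again $\sigma$ is nonsingular.
\end{proof}

Alterations do not increase the relative dimension, so the two lemmas give the following.

\begin{cor}\label{cor-one}
A morphism of relative dimension $\leq1$ is reducible. \qed
\end{cor}

\section{Identifying edges}\label{sec-edges}

\begin{prp}\label{prp-edges}
Let $f:\Delta_X\to\Delta_B$ be a morphism of nonsingular complexes. Suppose that in each cone of $\Delta_X$ at most one primitive point fails to map to a primitive point of $\Delta_B$. Then $f$ is reducible.
\end{prp}

\begin{proof}
We use induction on the size of the set $V$ of primitive points of $\Delta_X$.

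Suppose that $f$ is injective on $V$. In any cone, all primitive points but at most one then map to distinct primitive points of a cone of $\Delta_B$, and these are linearly independent. So $f$ has relative dimension $\leq1$, and Corollary~\ref{cor-one} applies.

Otherwise, choose $v_1\neq v_2$ in $V$ with $f(v_1)=f(v_2)$. Let $\bar V$ be obtained from $V$ by identifying these two points, and let $h:\R^V\to\R^{\bar V}$ be the induced linear map. The images $h(\sigma)$ of the cones of $\Delta_X$ are faces of the positive orthant. With the lattice $\Z^{\bar V}$ they form a nonsingular complex $\Delta_Y$, and $f$ factors as
\[ \Delta_X\xrightarrow{\ h\ }\Delta_Y\xrightarrow{\ g\ }\Delta_B, \]
where $g$ is linear on each cone and $g(h(v))=f(v)$ for $v\in V$. Here $h$ is semistable of relative dimension $\leq1$, and $g$ satisfies the hypothesis of the proposition. By induction, $g$ has a semistable alteration $g':\Delta_Y'\to\Delta_B'$.

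Let $\Delta_X'$ be the pullback of $\Delta_Y'$ under $h$, with the lattice
\[ N_X'=N_X\cap h^{-1}(N_Y')=N_X\cap f^{-1}(N_B'). \]
Then $\Delta_X'\to\Delta_B'$ is an alteration of $f$. We claim that $h':\Delta_X'\to\Delta_Y'$ is weakly semistable.

Let $\rho=\sigma\cap h^{-1}(\tau)$ be an edge of $\Delta_X'$, where $\sigma\in\Delta_X$ and $\tau\in\Delta_Y'$. As $h(\sigma)$ is a cone of $\Delta_Y$, the ray $h(\rho)=h(\sigma)\cap\tau$ is a cone of $\Delta_Y'$. Let $u\in N_Y'$ be its primitive point. Being a point of $h(\sigma)\cap\Z^{\bar V}$, it is a nonnegative integer combination of images of primitive points of $\sigma$. Hence $u=h(x)$ for some $x\in\sigma\cap N_X$. This $x$ lies in $\rho$ and in $N_X'$, and it is primitive because $u$ is. This proves the claim.

Since $h'$ has relative dimension $\leq1$, Lemma~\ref{lem-star} gives a projective subdivision $\Delta_X''$ of $\Delta_X'$ which is semistable over $\Delta_Y'$. The composition $\Delta_X''\to\Delta_Y'\to\Delta_B'$ is a semistable alteration of $f$.
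\end{proof}

\section{Enlarging the lattice of $\Delta_X$}\label{sec-lattice}

Let $f:\Delta_X\to\Delta_B$ be a morphism, and write $N=N_X$. For a sublattice $M\subset N$, let $f_M$ denote the same map with $M$ as the lattice of the source.

\begin{lem}\label{lem-prime}
Suppose that $f_M$ is semistable. Let $p$ be a prime, and suppose there are homomorphisms $\chi_\sigma:N_\sigma\to\Z/p$, compatible with restriction to faces, with $\ker\chi_\sigma=M_\sigma$. Then on some projective subdivision of $\Delta_X$ there is a sublattice $L\subset N$ of index $<p$ such that $f_L$ is reducible.
\end{lem}

\begin{proof}
Let $V$ be the set of primitive points for $M$. They map to primitive points of $\Delta_B$, so they are primitive for $N$ as well. Consider a cone $\sigma=\langle v_1,\dots,v_d\rangle$, $v_i\in V$, with $N_\sigma\neq M_\sigma$. Then $[N_\sigma:M_\sigma]=p$, and the coset $\chi_\sigma^{-1}(1)$ has a unique representative of the form
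\[ w_\sigma=\sum_i\frac{a_i}{p}\,v_i,\qquad a_i\in\{0,\dots,p-1\}. \]
Let $W$ be the set of all these Waterman points. None of them lies on an edge.

Each cone contains at most one point of $W$. Indeed, if $w_\rho\in\sigma$, then $w_\rho$ lies in the common face $\rho\cap\sigma$. So it is a point of $N_\sigma$ with $\chi_\sigma(w_\rho)=1$ and with all coordinates in $[0,1)$, that is, $w_\rho=w_\sigma$.

Star subdivide at the points of $W$, and let $L$ be the lattice generated by $V\cup W$ on the resulting simplicial complex. Each new cone has at most one primitive point outside $V$. So $f_L$ is reducible by Proposition~\ref{prp-edges}.

It remains to bound the index. The cones with $N_\sigma=M_\sigma$ are not subdivided, and there $L_\sigma=N_\sigma$. Any other cone $\sigma$ is subdivided exactly once. Its maximal pieces $\sigma_i$ arise by replacing one $v_i$ having $a_i\neq0$ by $w_\sigma$. The determinant of this replacement is $a_i/p$, so
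\[ [N_\sigma:L_{\sigma_i}]=\frac{a_i}{p}\,[N_\sigma:M_\sigma]=a_i<p. \]
On a face of $\sigma_i$ the index is no larger.
\end{proof}

\begin{prp}\label{prp-lattice}
If $f_M$ is reducible for some sublattice $M\subset N$, then $f$ is reducible.
\end{prp}

\begin{proof}
We begin with a remark. The subdivisions and the sublattice $N_B'$ that give a semistable alteration of $f_M$ also give an alteration of $f$. The two new lattices on the source are $N'=N\cap f^{-1}(N_B')$ and $M'=M\cap N'$. For a new cone $\sigma'\subset\sigma$, the group $N'_{\sigma'}/M'_{\sigma'}$ injects into $N_\sigma/M_\sigma$. Therefore:
\begin{itemize}
\item[$(*)$] In proving that $f$ is reducible we may assume that $f_M$ is semistable. This does not increase the index of $M$, and homomorphisms $\chi_\sigma$ with kernels $M_\sigma$ restrict to homomorphisms with kernels $M'_{\sigma'}$.
\end{itemize}

We now prove the proposition for all $f$ and all $M$ of index $\leq n$, by induction on $n$. The case $n=1$ is trivial. Let $n>1$, and assume by $(*)$ that $f_M$ is semistable. Embed $\Delta_X$ in $\R^V$, where $V$ is the set of primitive points for $M$. Then
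\[ M_\sigma=N_\sigma\cap\Z^V,\qquad N_\sigma\subset\tfrac1{n!}\Z^V \]
for all $\sigma$. Choose a chain of groups
\[ \Z^V=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_r=\tfrac1{n!}\Z^V \]
in which each quotient $\Lambda_i/\Lambda_{i-1}$ has prime order, necessarily $\leq n$. The groups $M^i_\sigma=N_\sigma\cap\Lambda_i$ form sublattices
\[ M=M^0\subset M^1\subset\dots\subset M^r=N. \]
It suffices to show that if $f_{M^{i-1}}$ is reducible, then so is $f_{M^i}$.

The projection $\Lambda_i\to\Lambda_i/\Lambda_{i-1}\cong\Z/p$ restricts to compatible homomorphisms $\chi_\sigma:M^i_\sigma\to\Z/p$ with kernels $M^{i-1}_\sigma$. Applying $(*)$ to the pair $M^{i-1}\subset M^i$, we may assume that $f_{M^{i-1}}$ is semistable, while keeping the $\chi_\sigma$. After a projective subdivision of the source, Lemma~\ref{lem-prime} gives a sublattice $L\subset M^i$ of index $<p\leq n$ with $f_L$ reducible. By the induction hypothesis, $f_{M^i}$ is reducible.
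\end{proof}

\section{Families of any dimension}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Lemmas~\ref{lem-weak} and~\ref{lem-star} we may assume that $f$ is weakly semistable and $\Delta_X$ is simplicial. Let $M\subset N_X$ be the lattice generated by the primitive points of $\Delta_X$. Then $f_M$ is semistable, so $f$ is reducible by Proposition~\ref{prp-lattice}.
\end{proof}

As a special case, let $\Delta_X$ be the cone over a lattice polytope $P$, and let $f$ be the height function to $\R_+$. A semistable alteration with $N_B'=c\Z$ is a projective unimodular triangulation of $cP$. So the argument also proves the theorem of Knudsen, Mumford and Waterman.

\end{document}
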